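# Constant-Size Registers Are Universal When at Most Half of the Processes Crash

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shared memory with one bounded single-writer register per process is *universal* if it solves every task that can be solved with unbounded registers.

For $n>2$ asynchronous processes of which $t$ may crash, it is known that $O(t)$ bits per register are universal if $t<n/2$, and that no bounded size is universal if $t>n/2$. This leaves two questions: whether the size has to grow with the system, and what happens at $t=n/2$.

We answer both. Registers of 658 bits are universal for all $n$ and all $t\le n/2$. Thus, either an absolute constant is enough or no bound is. The main tool is an emulation of reliable channels between all correct processes with a constant number of bits per process. We also show that, in general, one bit is not enough.

## 1 Introduction

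The theory of asynchronous computability, as developed by Herlihy and Shavit [11], rests on full-information protocols, in which a process repeatedly writes all it knows into its register. The size of the registers therefore depends on the task and has no a priori bound.

Several lines of work replace large registers by small ones. Starting with Lamport [12], large registers have been built from many small ones; see Wei and Yavari [18] for recent tight bounds. There, the total memory grows with the values to be stored. Toyos-Marfurt and Kuznetsov [15, 16] study bounded registers in iterated models, where every round has a fresh memory.

Delporte, Fauconnier, Fraigniaud, Rajsbaum, and Travers [6] asked what happens when the memory is fixed before the task is chosen. Each process has one register of $b$ bits, besides a write-once register for its input. They proved that $b=O(t)$ is universal if $t<n/2$, that no $b$ is universal if $t>n/2$ and $n>2$, and that $b=1$ is universal for two processes. To our knowledge, these are the best published results. They leave two gaps.

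*The size of the registers.* The ideal stated in [6] is a size that does not depend on the number of processes. It is reached there only for bounded $t$. The algorithm runs the alternating bit protocol on the edges of a $(t+1)$-connected network, so every process needs acknowledgment bits for more than $t$ neighbors. In a sparser network, a correct process can lose all of its neighbors.

*The threshold.* The case $t=n/2$ is not covered for $n>2$. The positive result uses the majority quorums of Attiya, Bar-Noy, and Dolev [3]. At the threshold, however, one half of the processes may decide and crash before the other half takes a step.

In this work we close both gaps: a constant number of bits is universal whenever $t\le n/2$.

The first step is an emulation of channels. The processes of a large component of an expander jointly display, in erasure-coded form, the outputs of a relay that talks to everybody. An isolated process can decode this display and answer in its own register. The second step, needed only for $t=n/2$, is a simulation in which any half of the processes that runs alone finishes within a constant number of rounds. Each round has a description of $O(n)$ bits, which that half can leave behind in its registers.

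We use several known ideas. Large components that survive faults in expanders appear in [2, 7], and expanders are combined with shared memory in [1]. Spreading a value over many processes by a code is Rabin's information dispersal [14]. Snapshots by sufficiently many identical collects are used by Guerraoui and Ruppert [10]. Our simulation of $n$ processes by $n$ replicated logs follows the generalized universal construction of Gafni and Guerraoui [9] and relies on Gafni's adopt-commit protocol [8]. The route through the alternating bit protocol [5] and the emulation of [3] is that of [6].

*Outline.* Section 2 defines the problem and states the main result (Theorem 1). Section 3 constructs channels from constant-size registers (Theorem 2). Section 4 derives universality for $t<n/2$, and Section 5 treats $t=n/2$. We conclude in Section 6.

## 2 The Universality Problem

We use the model of [6]. There are $n\ge2$ deterministic asynchronous processes $1,\dots,n$ with unbounded local memory. Each has one atomic register, which only it can write and which everybody can read. Each also has a write-once *input register*, in which it stores its input, and nothing else, in its first step. A *collect* reads the registers one after the other.

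A process is *correct* in an execution if it takes infinitely many steps. Given $1\le t<n$, an execution is *admissible* if at least $n-t$ processes are correct. Decisions are irrevocable, but a process may continue to serve the others after deciding, as it does in the emulation of [3] that is used in [6].

A *task* consists of a finite set of input vectors, a finite set of output vectors, and a relation saying which outputs are legal for which inputs. An algorithm *solves* it if, in every admissible execution, all correct processes decide and the decisions are legal.

**Definition 1.** Registers of $b$ bits are *universal* for $(n,t)$ if every task that can be solved with unbounded registers can be solved with registers of $b$ bits.

**Fact 1** (Delporte et al. [6, Theorem 1.1]). *If $n>2$ and $n/2<t<n$, then there is no $b$ such that registers of $b$ bits are universal for $(n,t)$.*

Our main result covers all remaining cases.

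**Theorem 1.** *For all $n\ge 2$ and $1\le t\le n/2$, registers of 658 bits are universal for $(n,t)$.*

**Corollary 1.** *For $n>2$, the following are equivalent: (1) some bounded size is universal for $(n,t)$; (2) 658 bits are universal for $(n,t)$; (3) $t\le n/2$.*

We have not tried to optimize the constant. The proof is by simulation. The decisions made by the new algorithm are always decisions of one admissible execution of the given algorithm, with the same inputs and no additional participants.

## 3 Channels from Constant-Size Registers

An *application* is an algorithm whose processes send and receive messages. It may also use register fields of its own. Messages are self-delimiting bit strings that include the sender, the recipient, and a serial number. In an execution of an application, a message is received at most once, and only after it was sent. We impose no fairness on these executions, and waiting does not count as a step.

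The application is *bounded* if there is $L$ such that, in every execution, the messages sent have total length at most $L$.

**Remark 1.** Our applications have finitely many initial configurations, and each configuration has finitely many successors. By König's lemma, such an application is bounded if it has no infinite execution.

**Theorem 2.** *For every bounded application, message passing can be emulated with 455 bits per register. Every message received was sent before and is received only once. If at least $n/2$ processes are correct, then every message from a correct process to a correct process is received.*

The rest of this section proves the theorem.

### 3.1 Graphs, Codes, and Wires

Call a set of processes *large* if it has more than $n/3$ elements.

**Lemma 1.** *There is a graph $\Gamma$ on the processes, of degree at most 74, in which every set of at least $n/2$ vertices has a large connected subset.*

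*Proof.* Take 37 independent random permutations $\pi$ and join each $p$ to each $\pi(p)\ne p$. Two fixed disjoint sets of size at least $n/6$ have no edge between them with probability at most $(5/6)^{37n/6}<3^{-n}$. Hence there is a graph in which any two such sets are joined by an edge.

Suppose that a set of at least $n/2$ vertices induces no large component. Then some union of its components has size between $n/6$ and $n/3$. The remaining components have total size at least $n/6$, and no edge joins the two parts, a contradiction. ∎

**Lemma 2.** *Let $\Sigma=\{0,1\}^{72}$. There is a code $E:\{0,1\}^{3n}\to\Sigma^n$ such that*

1. *$w$ is determined by the restriction of $E(w)$ to any large set of positions, and*
2. *every word of $\Sigma^n$ agrees with at most three codewords on a large set of positions.*

*Proof.* At most $2^n|\Sigma|^{n-n/18}=|\Sigma|^n/2^{3n}$ words agree with a given word in more than $n/18$ positions. We can therefore greedily choose $2^{3n}$ words that pairwise agree in at most $n/18$ positions. This gives (1). Four large sets of agreement would cover more than $4n/3-6n/18=n$ positions, which gives (2). ∎

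**Wires.** A *wire* consists of two endpoints that run the alternating bit protocol in both directions. An endpoint has a queue of bits to send and an *output* $(d,e,a)\in\{0,1\}^3$. It also remembers the last symbol $(d',e',a')$ that it was *fed*. Both triples are initially zero. When it is fed a symbol with $e'\ne a$, it receives the bit $d'$ and sets $a:=e'$. Whenever $a'=e$ and the queue is nonempty, it moves the next bit of the queue to $d$ and flips $e$.

A wire is *fed in order* if each endpoint is fed only present or past outputs of the other one, in chronological order. Omissions and repetitions are allowed.

**Fact 2** (Alternating bit protocol [5]). *On a wire that is fed in order, the bits received at one end form a prefix of the bits queued at the other. An output changes at most once for each bit sent or received. If each endpoint was last fed the current output of the other, then all queued bits have been received.*

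Indeed, $e$ is flipped again only after the previous flip was acknowledged, so no flip is missed or seen twice.

Every edge of $\Gamma$ carries a wire whose outputs are kept in the two registers. Neighbors thus exchange *edge messages* of arbitrary length, reliably if both are correct.

### 3.2 The Emulation

**Relays and clients.** Every process hosts a *relay* and a *client*. For all processes $s$ and $u$, including $s=u$, there is a wire $(s,u)$ between relay $s$ and client $u$. A client queues each message sent by its application process on all its wires. A relay that has received a complete message queues it on all its wires. A client hands the messages addressed to it to the application, discarding duplicates. What remains is to feed these $n^2$ wires.

Each time relay $s$ is fed, it gets a new *version*, consisting of $s$, a serial number, and the state of the relay. The *index* of the version is $s$. Its *word* is the list of the $n$ outputs of the relay, an element of $\{0,1\}^{3n}$.

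**Seats and trees.** At any time, a process occupies one *seat*, which carries a version of some relay. Seats are never reused. A seat is either a *root seat*, carrying a version of the process's own relay, or a *child* of a seat of a neighbor, carrying the same version as that seat. Initially, every process has a root seat with the initial version of its relay.

The register of $p$ has the following fields, 455 bits in total.

| Field | Content | Bits |
|---|---|---|
| edges | one wire output per neighbor | 222 |
| parent | "root", or the neighbor of whose seat $p$ took a child | 7 |
| grants | one bit per neighbor, initially clear | 74 |
| fragment | $E(w)_p$, where $w$ is the word of the version on $p$'s seat | 72 |
| ports | two wire outputs of the client | 6 |
| echo | a letter of $\Sigma$ | 72 |
| beat | an element of $\{0,1,2,3\}$ | 2 |

Parent, grants, and fragment are the *tree fields*. There is a *link* from $p$ to $q$ if the parent of $p$ is $q$ and the grant bit of $q$ for $p$ is set. A process is *attached* if it is a root or if links lead from it to a root. The *tree* of a root consists of the root and the processes from which links lead to it. Trees are disjoint, so at most two are large. We assign the two ports to the large trees in the order of their roots.

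**Snapshots.** Let
$$V=2nL+1,\qquad N_0=0,\qquad N_i=N_{i-1}+(V+N_{i-1})(n+N_{i-1})^{n+1},$$
and put $N=N_n$ and $W=75n(N+1)$. A process that has changed its tree fields $75(N+1)$ times stops. We will see that this never happens.

The rule ensures that there are at most $W$ changes overall. To take a *snapshot*, a process collects the tree fields until $W+1$ consecutive collects agree. One of these overlaps no change. Thus the result was the content of the tree fields at some moment during the operation.

**Records.** A port does not tell which relay it is meant for. To find out, the processes count changes of the client's beat. A *record* is a tuple $(\alpha,u,y,k,h)$, where $\alpha$ is a version, $u$ a process, $y$ a port value, $h$ a beat value, and $0\le k\le K:=3W+2$. A process sends each record that is new to it to all its neighbors.

A record is *complete* if $k=K$. A version $\alpha$ of relay $s$ is *spent* for a process if that process knows a complete record $(\alpha,u,y,K,h)$ in which $y$ differs from the symbol last fed to $\alpha$ on wire $(s,u)$.

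**The loop.** Process $p$ repeats the following iteration forever, and lets its application take a step between iterations. It first reads its edge wires and takes in the edge messages that are complete. It then takes a snapshot $X$, followed by a collect $Y$ of all registers. Finally, it applies the rules below in order and writes its register once. We regard the rules and the write as one atomic step.

- **(C)** For each large tree in $X$, with root $s$, decode a word $w$ from its fragments and feed $w_p$ to the client's end of wire $(s,p)$. Put the output of this endpoint in the port assigned to the tree.

- **(R)** Suppose that $p$ belongs to a large tree in $X$, and let $\alpha$ be the version on its seat. For each $u$, let $y$ be the port of $u$ assigned to this tree and $h'$ the beat of $u$, both taken from $Y$. Add the record $(\alpha,u,y,0,h')$. For each record $(\alpha,u,y,k,h)$ known before the snapshot, with $k<K$ and $h\ne h'$, add $(\alpha,u,y,k+1,h')$.

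  Among the known records that begin with $(\alpha,u,y)$, take the one with lexicographically largest $(k,h)$, and let $g_u=h$. View the vector $g$ as a word of $3n$ bits and set the echo to $E(g)_p$.

- **(B)** List the vectors $g$ such that $E(g)$ agrees with the echoes in $Y$ on a large set. Set the beat to the least value that differs from $g_p$ for all listed $g$. Such a value exists by Lemma 2.

- **(F)** If the current version of relay $p$ is spent, choose a record $(\alpha,u,y,K,h)$ that shows this, and feed $y$ to the relay's end of wire $(p,u)$.

- **(T1)** If $p$ is not attached in $X$, or the version on its seat is spent, take a new root seat with the current version of relay $p$.

- **(T2)** Otherwise, suppose that $p$ holds an *offer* of a seat $\sigma$ from a neighbor $q$, and that in $X$ process $q$ is attached and its grant bit for $p$ is set. If the version on $\sigma$ is not spent and has a smaller index than the version on $p$'s seat, take a new seat as a child of $\sigma$. If several offers qualify, choose one.

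- **(T3)** If a new seat was taken, clear all grant bits. Then, for each *request* received from a neighbor, set the grant bit for that neighbor and send it an offer of the current seat.

- **(T4)** Discard every offer whose grant bit is clear in $X$. Send a request to each neighbor from which $p$ neither holds nor awaits an offer.

### 3.3 Safety

**Lemma 3.** *If there is a link from $p$ to $q$, then the current seat of $p$ is a child of the current seat of $q$. Consequently, all seats in the tree of a root $s$ carry the current version of relay $s$.*

*Proof.* Suppose that $q$ offers $\sigma$ to $p$, setting the grant bit in the same step. Process $p$ sends no further request to $q$ before it discards this offer. Until then, the bit is therefore set if and only if $\sigma$ is still the seat of $q$.

If $p$ sits on a child of $\sigma$ and discards the offer, then $p$ is not attached in its snapshot, and (T1) makes it a root in the same step. So $p$ holds the offer as long as it sits on that child. This proves the first claim.

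When the relay of a root is fed, the old version is spent and (T1) installs the new one. Hence a root always carries its current version. ∎

**Lemma 4.** *Let $(\alpha,u,y,K,h)$ be a complete record, where $\alpha$ is a version of relay $s$. Then $y$ was the output of client $u$ on wire $(s,u)$ at some time between the creation of $\alpha$ and the creation of the record.*

*Proof.* The record stems from iterations $I_0,\dots,I_K$, possibly of different processes, where $I_k$ creates a record with counter $k$. The snapshot of $I_0$ begins after $\alpha$ was created, and the snapshot of $I_{k+1}$ begins after $I_k$ has ended.

For $0\le i\le W$, consider the interval from the beginning of the snapshot of $I_{3i}$ to the end of the collect of $I_{3i+2}$. These $W+1$ intervals are disjoint, so the tree fields are constant in one of them.

The three collects $Y$ in this interval see the beat of $u$ change twice. Thus at least two iterations of $u$ end between the first and the third read of its beat. The last of these iterations lies entirely within the interval, so it has the same snapshot as $I_{3i+2}$. By Lemma 3, the large tree considered by $I_{3i+2}$ has root $s$. Hence the port in which $I_{3i+2}$ reads $y$ was written by $u$, within the interval, as its output on wire $(s,u)$. ∎

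By Lemma 3, clients are fed in order. By Lemma 4, so are relays, since each feeding uses a record for the version created by the previous one. Fact 2 now gives the safety claim of Theorem 2.

It follows that the application sends at most $L$ bits, and that each wire $(s,u)$ carries at most $L$ bits in each direction. A relay is fed only when the symbol differs from the last one on that wire. So each relay has at most $V$ versions, and there are finitely many records.

### 3.4 Liveness

**Lemma 5.** *At most $N$ seats are ever taken, and no process is stopped by the bound on its tree fields.*

*Proof.* The child relation makes the seats a forest. When a child of $\sigma$ is taken, $\sigma$ and its ancestors were the seats of distinct processes in the snapshot, by Lemma 3 and its proof. So the forest has depth at most $n$.

A process $p$ leaves a child of $\sigma$ for one of three reasons.

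- It is no longer attached. Then $\sigma$ or one of its ancestors has been left for good, so $p$ never takes a child of $\sigma$ again.
- The version is spent. Again, $p$ never takes a child of $\sigma$.
- It moves to a seat of smaller index.

Assume that at most $N_{i-1}$ seats have an index below $i$. By the above, a seat of index $i$ has at most $n+N_{i-1}$ children.

Every seat of process $i$ that is not a root seat has an index below $i$. Each root seat of $i$, except the first, follows such a seat or a new version of relay $i$. So there are at most $V+N_{i-1}$ root seats of index $i$. It follows that at most $N_i$ seats have an index of at most $i$.

A neighbor repeats its request to $p$ only after $p$ has changed seats. Therefore $p$ changes its tree fields at most $N+74(N+1)<75(N+1)$ times. ∎

*Proof of Theorem 2.* Suppose that at least $n/2$ processes are correct. By Lemma 1, the correct processes induce a large component $G$ of $\Gamma$. Eventually the seats and the tree fields stop changing, so all snapshots terminate. There are finitely many records, so all members of $G$ eventually know the same ones.

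We first show that $G$ ends up in one tree. Since (T1) no longer applies, every member of $G$ is attached and its version is not spent. Let $p,q\in G$ be neighbors. Every request of $p$ is answered, so $p$ eventually holds an offer of the final seat of $q$, with the grant bit set. Since (T2) does not apply, the index of $q$'s version is at least that of $p$'s. By symmetry and connectivity, all members of $G$ have the same index $s$. They belong to the tree of $s$, which is therefore large, and they carry the final version $\alpha$ of relay $s$. Note that $s$ itself need not be correct.

Client outputs change finitely often, so the ports are eventually constant. Then so are the echoes, by (R), and the beats, by (B). All members of $G$ compute the same vector $g$, and $E(g)$ agrees with the echoes on $G$.

Let $u$ be any correct process, in $G$ or not, and let $y$ be its final output on wire $(s,u)$. By (C), its port for the tree of $s$ shows $y$. By (B), its final beat differs from $g_u$. If the record that defines $g_u$ were not complete, rule (R) would extend it. So it is complete. As $\alpha$ is not spent, the relay was last fed $y$ on wire $(s,u)$. Conversely, by (C), the client was last fed the output of $\alpha$.

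By Fact 2, everything queued on wire $(s,u)$ has been received, in both directions and for every correct $u$. Hence every message between correct processes has been delivered through relay $s$. ∎

## 4 From Channels to Tasks for $t<n/2$

**Fact 3** (Attiya, Bar-Noy, and Dolev [3]). *For $t<n/2$, unbounded single-writer registers have a linearizable emulation by message passing in which each operation causes finitely many steps. If at most $t$ processes crash and all messages between correct processes are received, then every operation of a correct process terminates.*

*Proof of Theorem 1 for $t<n/2$.* Let $\mathcal A$ solve a task with unbounded registers. We may assume that its processes perform operations forever. Since $\mathcal A$ may busy-wait, we have to pace it to obtain a bounded application.

While $p$ is undecided, it repeatedly sends a numbered request to all processes and waits for answers from itself and from $n-t-1$ others. Every process serves requests one at a time, in order of arrival. For each of them, it performs its next operation of $\mathcal A$ through Fact 3 and then answers. It decides when $\mathcal A$ does.

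In an infinite execution, some $p$ would issue infinitely many requests. Then at least $n-t$ processes, including $p$, would perform infinitely many operations. The simulated execution would be admissible, so $p$ would decide and stop issuing requests. Hence there is no infinite execution, and Theorem 2 applies by Remark 1.

If at most $t$ processes crash, a correct process never waits forever for its answers, so it decides. The simulated execution can be extended to an admissible one by running the correct processes. Thus the decisions are legal. ∎

## 5 The Threshold $t=n/2$

Let $n=2t$ and let $\mathcal A$ solve a task with unbounded registers. A *half* is a set of $t$ processes. Two halves intersect unless they are complementary.

Section 5.1 describes an abstract simulation of $\mathcal A$ by halves. Sections 5.2 and 5.3 implement it as a bounded application with 203 further bits per register.

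### 5.1 Histories

A register is *regular* if a read returns the value of the last write completed before it, or of a write that overlaps it.

**Fact 4** ([12, 17]; see also [4, Chapter 10]). *Unbounded atomic single-writer registers have a wait-free implementation from unbounded regular single-writer registers.*

We may thus assume that $\mathcal A$ is correct over regular registers and is in full-information form: each process forever alternates between writing its local state and reading all registers.

**Logs.** A *log* of $q$ is a finite sequence. Its first item consists of the input of $q$ and a *start time* in $\mathbb N\cup\{\infty\}$. The items in even positions are a symbol $\checkmark$, which stands for the end of a write. The remaining items are $n$-tuples of values read. A log of odd length describes a local state of $q$; the start time is ignored by $\mathcal A$.

The *visible part* $\mathrm{vis}(z)$ of a log $z$ is its longest proper prefix of odd length. If there is none, it is the empty log $\varepsilon$, which stands for the initial register value.

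Let $y$ be a vector of logs with $y_q\neq\varepsilon$. To *extend $y_q$ at time $j$* means the following. If $j$ is below the start time of $y_q$, do nothing. Otherwise, append $\checkmark$ if $|y_q|$ is odd, and append $(\mathrm{vis}(y_1),\dots,\mathrm{vis}(y_n))$ if $|y_q|$ is even.

**Nodes.** Fix the inputs. There is one node $\bot$ of round 0. A *node* of round $r\ge1$ is a tuple $(r,q,H,S)$. The half $H$ is its *creator*, $q\in H$ is its *owner*, and $S$ is a nonempty set of nodes of round $r-1$, its *parents*. A *history* is a set of nodes, closed under parents, such that

- **(H1)** distinct nodes of the same round have distinct owners, and
- **(H2)** for each $r$, the nodes of round $r+1$, if there are any, have a common parent $z_r$.

Two consecutive rounds perform *adopt-commit* on items carried by the nodes, as follows. In the first round, a node copies the item of a parent. It is *marked* if all its parents carry that item. In the second round, a node copies the item of a marked parent if it has one, and of any parent otherwise. It *commits* if all its parents are marked. Choices among parents always go to the smallest owner.

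By (H2), all marked nodes carry the same item. If some node commits, then the common parent is marked, so all nodes of its round obtain the same item. If all items are equal at the outset, then all nodes commit.

Every node $v$ carries a vector $x(v)$ of logs, and all logs of $\bot$ are empty. The definition depends on a function $T$, chosen below. *Cycle* $j\ge1$ consists of five rounds.

- In round $5j-4$, a node copies $x_q$ from its parent owned by $q$ if it has one, and from any parent otherwise.
- Rounds $5j-3$ and $5j-2$ perform adopt-commit on each coordinate separately. Let $y$ be the vector obtained by a node $v$ of round $5j-2$. Each nonempty $y_q$ that $v$ commits is extended at time $j$. Each empty $y_q$ that $v$ commits receives its first item, with start time $T(j)$, provided that $q$ belongs to the creator of $v$ or of an ancestor of $v$. The result is $x(v)$.
- Rounds $5j-1$ and $5j$ perform adopt-commit on the whole vector.

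Note that $x(v)$ does not depend on the owner of $v$. A log is *committed in cycle $j$* if a node of round $5j-2$ commits it. Logs are only copied, or extended after being committed. This gives two properties.

- **(P1)** If a log $z$ of $q$ is committed in cycle $j$, then $y_q=z$ at all nodes of round $5j-2$. Hence $z$ is a prefix of $x_q$ at all nodes from that round on.
- **(P2)** Every proper prefix of $x_q(v)$ was committed by $v$ or by an ancestor of $v$.

In particular, the committed logs of $q$ form a chain.

**Lemma 6.** *For every history and every $T$ with values in $\mathbb N\cup\{\infty\}$, there is an execution of $\mathcal A$ in which the states that $q$ writes, or starts to write, are its committed logs of odd length.*

*Proof.* For a nonempty committed log $z$, let $a(z)$ be the first cycle in which it is produced, and $b(z)>a(z)$ the first in which it is committed.

Let $z$ have odd length. We let its write begin at time $a(z)+1/3$. It ends at time $b(z\checkmark)-1/3$, or never if $z\checkmark$ is never committed. If $z\checkmark w$ is committed, the reads that return $w$ take place at time $j=a(z\checkmark w)\ge b(z\checkmark)$. Thus the operations of each process are sequential.

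It remains to check regularity. We have $w_p=\mathrm{vis}(y_p)$, where $y_p$ is copied from a node of round $5j-5$. By (P2), either $w_p$ is empty or its write began before time $j$. If the write of $z'$ by $p$ ended before time $j$, then $b(z'\checkmark)\le j$. By (P1), $z'\checkmark$ is then a prefix of $y_p$, so $z'$ is a prefix of $w_p$. ∎

**Outputs.** Call a node of round $5j$ *decisive* if it commits its whole vector $x$ and the set $D=\{q: x_q\ne\varepsilon\}$ has at least $t$ elements. Its *continuation* is obtained from $x$ by extending all coordinates in $D$ simultaneously, at times $j+1,j+2,\dots$

We choose $T$ so that processes that join later cannot disturb a continuation. Let $T(1)=1$ and suppose that $T(1),\dots,T(j)$ are fixed. Since the task is finite, there are finitely many histories that end in round $5j$, over all inputs.

Given a decisive node in one of them, append to it an infinite chain of nodes with one parent each, and temporarily set $T(i)=\infty$ for $i>j$. Along this chain, the logs outside $D$ have length at most one, so their visible parts are empty. The logs in $D$ follow the continuation. The execution given by Lemma 6 is admissible, and all members of $D$ are correct in it. Hence each of them decides in the continuation.

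Choose $T(j+1)>T(j)$ so large that, for all these finitely many decisive nodes, all these decisions occur in visible parts by time $T(j+1)-1$.

A node $v$ *gives $q$ an output* in two cases:

1. $q$ has decided in the state $\mathrm{vis}(x_q(v))$. The output is that decision.
2. $v$ is decisive and $q\in D$. The output is the decision of $q$ in the continuation.

**Lemma 7.** *The outputs given by the nodes of a finite history other than $\{\bot\}$ are decisions of one admissible execution of $\mathcal A$, in which only members of creators participate.*

*Proof.* Append to a node of the last round an infinite chain of nodes with one parent each and with the same creator as that node. The members of this creator get infinitely many committed logs. So the execution given by Lemma 6 is admissible. By (P2), it contains the outputs of the first kind.

Let $v$ be a decisive node of round $5j$. All nodes of this round carry the same vector. Outside $D$, all later start times are at least $T(j+1)$, so these coordinates have empty visible parts in all cycles before $T(j+1)$. By induction over the cycles $j+1,\dots,T(j+1)-1$, all nodes agree on the coordinates in $D$, commit them, and extend them as in the continuation. By the choice of $T(j+1)$, the outputs of $v$ are thus outputs of the first kind in the extended history. ∎

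**Lemma 8.** *A history is finite if each of its nodes $v=(r,q,H,S)$ satisfies the following:*

- **(H3)** *$|x_q(v)|\le|x_p(v)|$ for all $p\in H$;*
- **(H4)** *some member of $H$ gets no output from any parent of $v$.*

*Proof.* By (H1), an infinite history has nodes in every round. There are $q$ and $H$ that are the owner and the creator of $z_{5j}$ for all $j$ in some infinite set $J$. Let $\mu(j)$ be the least length of $x_q$ in round $5j$. It is nondecreasing.

For $j\in J$, all nodes of round $5j+1$ copy $x_q$ from $z_{5j}$, so all nodes of round $5j+3$ commit it. They have $z_{5j}$ as an ancestor. Hence, after the first such cycle, no log of $q$ is empty, and only finitely many start times occur for $q$. For all sufficiently large $j\in J$, we get $\mu(j+1)>\mu(j)$.

By (H3) and (P2), every member of $H$ has infinitely many committed logs. The execution given by Lemma 6 is admissible, and all members of $H$ decide in it. By (P1), every sufficiently late node gives outputs to all of them. This contradicts (H4) for $z_{5j}$ with large $j\in J$. ∎

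### 5.2 Building a History

Let $c=9$ and $m=3c+2=29$.

**Knowledge.** Each process knows a set of nodes, closed under parents, and a set of facts of the forms "$H$ holds $v$" and "$H$ won round $r$". Initially it knows only $\bot$. It attaches its knowledge to every message, adopts the knowledge attached to the messages it receives, and sends its knowledge to everybody whenever it grows. It decides as soon as a known node gives it an output. The inputs needed to evaluate a node are read from the input registers.

Each half is run as a separate thread by its smallest member. We say that the half knows what this member knows. A *call* by a half sends a request to all its members and waits for all replies.

**Displays.** The *name* of a node $(r,q,H,S)$ consists of the characteristic vectors of $\{q\}$, of $H$, and of the set of owners of $S$. It has $3n=6t$ bits, which we split into $t$ pieces of 6 bits. Each register gets $m$ *slots*, each of which is empty or contains a piece. This takes $7m=203$ bits.

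The $i$-th member of a half $A$ *displays* a node of round $r$ for $A$ by writing the $i$-th piece of its name into slot $r\bmod m$. Round $r$ *expires* for a process when it learns a node of round at least $r+c+2$. Before doing anything else, the process then erases its display of round $r$, and it ignores later requests to make one. Since $c+2\le m$, a slot is always empty when it is needed.

**Scans.** A half $B$, with complement $A$, *scans* as follows.

- **(S1)** Call. Let $\tau$ be the highest round of a known node.
- **(S2)** Collect the slots of $A$ twice.
- **(S3)** Call. If the collects differ, or if a node of a round above $\tau$ is known, restart.
- **(S4)** Go in increasing order through the rounds $r\ge1$ of the *window* $[\tau-2c-1,\ \tau+c]$. Round $r$ *passes* if slot $r\bmod m$ is nonempty at all members of $A$, and no half other than $A$ and $B$ is known to have won round $r$. In that case, assemble the pieces into a name and identify the parents, by their owners, among the known nodes of round $r-1$. (For $r=1$ the parent is $\bot$.) Learn the resulting node $v$ and the fact "$A$ holds $v$".

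To *hold* a known node $v$, a half $H$ scans, calls, records the fact "$H$ holds $v$", and calls again.

**The thread of a half.** Each process *votes* once per round, for the first pair $(H,v)$ for which it is asked to vote. It reports this vote in reply to every such request for that round. Similarly, each process *accepts* only the first node of each round that is proposed to it as owner. A node *exists* once it has been accepted. Rejected proposals do not become part of anybody's knowledge.

Half $H$ has a current node $v$, of round $r$. It starts in step 4 with $v=\bot$ and $S=\{\bot\}$.

1. Hold $v$. Then call, asking for votes for $(H,v)$ in round $r$.
2. If all members vote for $(H,v)$, record "$H$ won round $r$", call, and then call again, asking the members to display $v$. Otherwise, some member reports a vote $(F,u)$ with $F\ne H$. In that case, hold $u$.
3. Scan. Let $S$ consist of the nodes of round $r$ known to be held by a half other than $H$, together with $v$ if $H$ won round $r$.
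4. Wait until one of the following applies, giving priority to (a).
   - (a) A node of a round above $r$ is known. Let $v$ be a known node of the highest round, and go to step 1.
   - (b) Some member of $H$ gets no output from any known node. Moreover, either $r+1\le c$, or two distinct halves are known to hold nodes of rounds at least $r+1-c$. Go to step 5.
5. Call. Choose $q\in H$ according to (H3) and propose $(r+1,q,H,S)$ to $q$. Let $v$ be the node that $q$ reports as accepted for round $r+1$, and go to step 1.

A half visits each round at most once. Two winners of the same round are disjoint, and hence complementary. The call in step 5 ensures that all members of a creator have written their inputs.

### 5.3 Correctness

For $r\ge1$, let $\theta_r$ be the first time at which some half completes step 2 in round $r$, and $\theta_r=\infty$ if none does. Let $z_r$ be that half's node $v$ if it won, and the node $u$ otherwise. No node of round $r+1$ exists before $\theta_r$.

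**Lemma 9.** *Consider a completed scan by a half $B$ with complement $A$, and the two collects of its last attempt.*

1. *If round $r$ passes, then $A$ won round $r$ with some node $v$, the pieces form the name of $v$, and $B$ knows all parents of $v$ when it treats round $r$. Thus (S4) yields $v$ and a true fact.*
2. *If all members of $A$ display a node for $A$ throughout the second collect, then the round of this node passes.*
3. *If the scan begins after $\theta_r$, then at its end $B$ knows a node of a round above $r$, or knows that a half other than $B$ holds $z_r$, or has itself won round $r$ with $z_r$.*

*Proof.* We use induction on the time at which the scan ends. We may thus assume that earlier scans produced only existing nodes and true facts. In particular, if anybody knows that $H$ holds $v$, then all members of $H$ know $v$ and have made the resulting erasures. Step 4(b) then gives the following.

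> $(\ast)$ Before a node of round $r>c$ exists, two distinct halves hold nodes of rounds at least $r-c$. Hence every half has a member that knows a node of round at least $r-c$.

The second sentence holds because a half is disjoint from at most one other half. It is trivially true for $r\le c$.

Apply $(\ast)$ to $B$. By the call in (S3), every node that exists during the collects has round at most $\tau+c$. Now apply $(\ast)$ to $A$ and a node of round $\tau$. For some $p\in A$, all rounds up to $\tau-2c-2$ expired before the collects. So, during the collects, $p$ displays only rounds of the window. The window consists of exactly $m$ integers.

*Statement 2.* The node is displayed by $p$, so its round is in the window. Since $A$ won that round, no half other than $A$ and $B$ did.

*Statement 1: the name.* In the first collect, $p$ displays a node $v$ of round $r$ for a winner that contains $p$. This winner announced its victory to its members beforehand. If it were not $A$, it would intersect $B$, and after (S3) the round would not pass. So the winner is $A$.

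Before $p$ displayed $v$, all members of $A$ voted for $(A,v)$. All rounds up to $r-m$ have therefore expired for them. Also, $r+m>\tau+c$. In slot $r\bmod m$, the second collect thus reads only displays of round $r$. A process displays only what it voted for, so the pieces form the name of $v$.

*Statement 1: the parents.* Let $r\ge2$, and assume the statement for the smaller rounds of this scan. Note that $v$ exists before the second collect begins.

If the creator of $v$ is not $A$, then it intersects $B$, and its call in step 5 gave the parents to a member of $B$. Likewise, any parent held by a half other than $A$ is known to a member of $B$. In both cases, $B$ knows these parents after (S3).

It remains to consider the case where $A$ created $v$ and the parent is the node $u$ with which $A$ won round $r-1$. When $A$ finished step 3 of that round, it knew no node of round $r$ or above. This has two consequences. First, no member ignored the request to display $u$, as its reply would have revealed such a node. Second, by statement 3 for the scan in that step, this scan began before $\theta_r$. So all members of $A$ had displayed $u$ before $\theta_r$, and before $v$ existed.

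If nobody erases $u$ before the second collect ends, then round $r-1$ passes by statement 2, and $B$ has just learned $u$.

Otherwise, a node of round at least $r+c+1$ exists by then. By $(\ast)$, some half $F\ne A$ already holds a node of round at least $r+1$. Consider the first time such a fact is recorded. By $(\ast)$ again, nobody has erased $u$ by that time. The scan with which $F$ opened this hold began after $\theta_r$. Throughout it, all members of $A$ knew and displayed $u$. So $F$ learned $u$: by a call if it intersects $A$, and by statements 1 and 2 if $F=B$. The next call of $F$ gave $u$ to a member of $B$. Thus $B$ knows $u$ after (S3).

*Statement 3.* Let $H$ be the half that completed step 2 at time $\theta_r$.

Suppose first that $H$ lost, and chose the vote $(F,z_r)$. The halves $H$ and $F$ are distinct and intersect. At time $\theta_r$, all members of $F$ know that $F$ holds $z_r$, and all members of $H$ know that both halves hold it. If $B$ intersects $H$, it learns both facts, and one of them concerns a half other than $B$. Otherwise, $B$ is the complement of $H$. It then differs from $F$ and intersects $F$, so it learns that $F$ holds $z_r$.

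Now suppose that $H$ won. If $H=B$, there is nothing to show. If $H\notin\{A,B\}$, then $B$ learns by a call that $H$ holds $z_r$. Let $H=A$. If all its members display $z_r$ throughout the second collect, statements 1 and 2 apply. If not, a node of round at least $r+c+2$ exists by the end of that collect. As this round is at most $\tau+c$, we get $\tau>r$. ∎

**Lemma 10.** *In every execution of the application, the existing nodes form a history that satisfies (H3) and (H4). The application is bounded.*

*Proof.* Acceptance by the owners gives (H1). Let $r\ge1$. The creator of a node of round $r+1$ began the scan in step 3 after $\theta_r$, and knew no node of a round above $r$ afterwards. By Lemma 9(3), its set $S$ contains $z_r$. This gives (H2), which is trivial for $r=0$. Steps 5 and 4(b) give (H3) and (H4).

By Lemma 8, only finitely many nodes ever exist. Hence every half visits finitely many rounds, knowledge grows finitely often, and slots change finitely often. Scans therefore restart finitely often, and the execution is finite. Remark 1 applies. ∎

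**Lemma 11.** *If at least $t$ processes are correct and all messages between correct processes are received, then every correct process decides.*

*Proof.* The application takes finitely many steps. At the end, all correct processes have the same knowledge. Let $r$ be the highest round of a node they know.

Suppose that a correct process $p$ is undecided, and let $H\ni p$ be a half of correct processes. All calls of $H$ terminate, so $H$ is waiting in step 4 of round $r$. Condition (b) fails, so $r\ge c$. Since $H$ itself holds a node of round $r$, we obtain:

> $(\ast\ast)$ No half other than $H$ is known to hold a node of round at least $r+1-c$.

We claim that every known node $w$ of round at least $r+2-c$ was created by $H$. Suppose its creator is $F\ne H$, and trace back how $H$ first learned $w$. If $w$ traveled from its creator by messages alone, then so did the fact that $F$ holds a node of the preceding round. Otherwise, $w$ was last obtained in (S4), together with a fact "$A$ holds $w$" that then traveled with it. All members of $A$ knew $w$ earlier, so $A\neq H$. Both cases contradict $(\ast\ast)$.

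By $(\ast\ast)$ and step 3, each such node has only one parent. The current node of $H$ and its ancestors down to round $r+2-c$ thus form a chain of $c-1=8$ nodes, each created by $H$ and each with one parent.

This chain contains the rounds $5j-3,\dots,5j$ for some $j$. Its node of round $5j-2$ commits all coordinates, so all members of $H$ have nonempty logs there. Its node of round $5j$ commits this vector. That node is decisive and gives $p$ an output, a contradiction. ∎

*Proof of Theorem 1 for $t=n/2$.* By Lemma 10, we can run the application over the channels of Theorem 2, using $455+203=658$ bits. All correct processes decide by Lemma 11. The decisions are legal by Lemma 7. ∎

### 5.4 One Bit Is Not Enough

For two processes, one bit is universal [6]. This does not extend to the other cases on the threshold. The proof begins with the pigeonhole argument of [6].

**Proposition 1.** *For $t\ge2$, registers of one bit are not universal for $(2t,t)$.*

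*Proof.* Consider approximate agreement with inputs in $\{0,1\}$ and outputs in $\{0,\dots,M\}$. Outputs must differ by at most one, and must equal $aM$ if all participants have input $a$. This task is solvable with unbounded registers [4]. Suppose that it is solvable with one bit.

Executions in which only the processes $1,\dots,t+1$ participate, and at most one of them crashes, are admissible. Every $k$ with $0<k<M$ is decided in one of them. Otherwise, comparing outputs with $k$ would solve consensus despite one crash, which is impossible [13].

For large $M$, these processes can therefore reach two configurations $C_0$ and $C_1$ with the same shared memory, in which they have all written their inputs, and in which values at distance at least 3 have been decided. Let $U$ be the set of the other $t-1\ge1$ processes.

We continue both executions in stages. First for $i=0$ and then for $i=1$, run $U\cup\{1\}$ round-robin in execution $i$ until process 1 is about to change its bit. Meanwhile, let $U$ take the same steps in the other execution, with process 1 paused. To end the stage, let process 1 change its bit in both executions, and let each member of $U$ take a step in both.

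The two memories remain equal, so the members of $U$ cannot tell the executions apart. Whether or not all stages end, in at least one execution all $t$ processes of $U\cup\{1\}$ are correct. So a member of $U$ decides, and it decides the same value in both executions. This value cannot be within one of both earlier decisions. As every finite execution extends to an admissible one, we have a contradiction. ∎

## 6 Conclusion

We showed that registers of constant size are universal whenever at most half of the processes may crash. Together with the impossibility result of [6], this determines, for all $n$ and $t$, whether bounded registers are universal, and the necessary size up to an absolute constant.

Three questions remain. The first is the best constant that works for all $t\le n/2$, which lies between 2 and 658. The second is efficiency: our snapshots use a very large number of collects, and we do not know whether a polynomial overhead is possible. Finally, Theorem 2 needs a bound on the total communication in advance. This is enough for tasks, but it leaves open whether constant-size registers can provide channels to applications that run forever.
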